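\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Hertz Vectors and Logarithmic Stability\\ for the Electromagnetic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bd}{\partial\Omega}
\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\Hc}{H(\mathrm{curl})}
\newcommand{\Hd}{H(\mathrm{div})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Caro's logarithmic stability estimate for the coefficients of the time-harmonic Maxwell equations in a Lipschitz domain. The fields are generated by two Hertz vectors, so no augmented system is needed. The argument gives a better exponent under weaker a priori bounds.
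\end{abstract}

\section*{Introduction}

Fix a frequency $\omega>0$ and a bounded Lipschitz domain $\Omega\subset\R^3$ with outer unit normal $N$. In an isotropic medium with permeability $\mu$, permittivity $\varepsilon$ and conductivity $\sigma$, the electric and magnetic fields satisfy
\begin{equation}\label{eq:ME}
\curl H+i\omega\gamma E=0,\qquad \curl E-i\omega\mu H=0,
\end{equation}
where $\gamma=\varepsilon+i\sigma/\omega$. The \emph{Cauchy data set} of the pair $\mu,\gamma$ is the linear space of all $(N\times E,N\times H)$ such that $E,H\in\Hc$ solve \eqref{eq:ME} in $\Omega$. It is contained in $TH(\bd)^2$ (see Subsection \ref{sec:spaces}), and it makes sense whether or not $\omega$ is resonant. We want to control the difference of two media by the distance between their Cauchy data sets. The following definitions come from \cite{C}.

\begin{definition}\label{def:dist}
For two pairs $\mu_j,\gamma_j$ with Cauchy data sets $\mathcal C_j$, set
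\[
\delta_C=\max_{j\neq k}\ \sup_{\substack{(T,S)\in\mathcal C_k\\ \|T\|_{TH(\bd)}=1}}\ \inf_{(T',S')\in\mathcal C_j}\|(T,S)-(T',S')\|_{TH(\bd)^2}.
\]
\end{definition}

\begin{definition}
Given $M>0$ and $0<s<1/2$, a pair $\mu,\gamma\in C^{1,1}(\overline\Omega)$ is \emph{admissible} if
\begin{equation}\label{eq:apriori}
\re\gamma\ge M^{-1},\quad \mu\ge M^{-1},\quad \|\gamma\|_{W^{2,\infty}(\Omega)}+\|\mu\|_{W^{2,\infty}(\Omega)}\le M,
\end{equation}
and also $\|\gamma\|_{C^{0,1}(\bd)}+\|\mu\|_{C^{0,1}(\bd)}<M$ and $\|\gamma\|_{H^{2+s}(\Omega)}+\|\mu\|_{H^{2+s}(\Omega)}\le M$.
\end{definition}

\begin{definition}
For two pairs, let $\delta_\partial$ be the larger of the numbers
\begin{gather*}
\|\gamma_1-\gamma_2\|_{C^{0,1}(\bd)}+\|\mu_1-\mu_2\|_{C^{0,1}(\bd)},\\
\|\nabla(\gamma_1-\gamma_2)\|_{L^\infty(\bd)}+\|\nabla(\mu_1-\mu_2)\|_{L^\infty(\bd)}.
\end{gather*}
Given a modulus of continuity $B$, an admissible pair is \emph{$B$-stable on the boundary} if $\delta_\partial\le B(\delta_C)$ whenever it is compared with another admissible pair.
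\end{definition}

The main theorem of \cite{C} is the following.

\begin{theorem}[Caro]\label{th:caro}
Suppose that $B(r)\ge r$ for $0\le r<1$, and that $\mu_1,\gamma_1$ and $\mu_2,\gamma_2$ are $B$-stable on the boundary, with $B(\delta_C)<1$. If $0<\lambda<2s/3$, then
\[
\|\gamma_1-\gamma_2\|_{H^1(\Omega)}+\|\mu_1-\mu_2\|_{H^1(\Omega)}\le C\,|\log B(\delta_C)|^{-\lambda},
\]
where $C=C(\Omega,\omega,M)$.
\end{theorem}

The condition $B(\delta_C)<1$ is implicit in \cite{C}, where $-\log B(\delta_C)$ serves as a large parameter. Some such condition is necessary, because $B$ can be replaced by an arbitrarily large multiple of itself. We shall prove a stronger statement, in which the $H^{2+s}$ bound plays no role.

\begin{theorem}\label{th:main}
Let $\mu_j,\gamma_j\in C^{1,1}(\overline\Omega)$, $j=1,2$, satisfy \eqref{eq:apriori}. If $0<\epsilon<1$ and $\max(\delta_C,\delta_\partial)\le\epsilon$, then
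\[
\|\gamma_1-\gamma_2\|_{H^1(\Omega)}+\|\mu_1-\mu_2\|_{H^1(\Omega)}\le C\,|\log\epsilon|^{-1/2},
\]
where $C=C(\Omega,\omega,M)$.
\end{theorem}

To obtain Theorem \ref{th:caro}, take $\epsilon=B(\delta_C)$, or let $\epsilon\to0$ if this number is zero. Since $B$ is nondecreasing, $B(\delta_C)<1$ forces $\delta_C<1$, and hence $\delta_C\le B(\delta_C)$. If $|\log\epsilon|\ge1$ we use $\lambda<1/2$, and otherwise \eqref{eq:apriori} is enough. The choice $\epsilon=\delta_C$ improves the corollary of \cite{C} in the same way.

\begin{corollary}
If two pairs in $C^{1,1}(\overline\Omega)$ satisfy \eqref{eq:apriori}, agree to first order on $\bd$, and have $\delta_C<1$, then their distance in $H^1(\Omega)$ is at most $C|\log\delta_C|^{-1/2}$.
\end{corollary}

This inverse problem was posed in \cite{SIC}. Global uniqueness was proved in \cite{CP} for constant $\mu$ and in \cite{OPS} for variable $\mu$, and stability for constant $\mu$ in \cite{H2}. Ola and Somersalo \cite{OS} simplified the proof in \cite{OPS}, and their scheme underlies \cite{C} as well as \cite{KSU,CZ,P}. In that scheme one adds two scalar unknowns to \eqref{eq:ME} and passes to an $8\times8$ Dirac system, and then to a Schr\"odinger system. To return to \eqref{eq:ME} one has to prove that the added unknowns vanish. This requires an extension of the coefficients and a uniqueness theorem for exponentially growing solutions.

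Here we write $E$ and $H$ in terms of two Hertz vectors, chosen so that \emph{every} solution in $\Omega$ of a $6\times6$ Schr\"odinger system gives a solution of \eqref{eq:ME}. There are no added unknowns, and existence in $\Omega$ is all that we need. The second family of special solutions used in \cite{C} disappears too, together with the surface divergence and the multiplier estimates in boundary spaces. The final Carleman estimate of \cite{C} is replaced by a second use of the same existence lemma, whose proof takes a few lines of Fourier series.

Several ingredients are borrowed. Potentials for inhomogeneous media are classical \cite{N,WG}, and no priority is claimed for the formulas \eqref{eq:hertz} in themselves. They result from applying Wald's method of adjoint operators \cite{W} (see also \cite{T}) to the second order system for $(\gamma^{1/2}E,\mu^{1/2}H)$, which is a block of the one in \cite{OS}. The existence lemma is H\"ahner's periodic version \cite{H1} of the estimate of Sylvester and Uhlmann \cite{SU}. The splitting into low and high frequencies is Alessandrini's \cite{A}. The two functions whose Fourier transforms we estimate are those in \cite{C}, and the use of one estimate for both the special solutions and the unique continuation step occurs in \cite{CZ}. What seems to be new is the use of \eqref{eq:hertz} in the inverse problem, along with the integration by parts in Proposition \ref{pr:parts}.

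Section \ref{sec:prelim} deals with boundary terms and introduces the Hertz vectors. Section \ref{sec:log} relates the Cauchy data to interior integrals, constructs the special solutions and proves Theorem \ref{th:main}. The only results used without proof are the textbook facts listed in the appendix.

\section{Preliminaries}\label{sec:prelim}

Dot and cross products are complex bilinear. Integrals and function spaces are over $\Omega$ unless another set is indicated. The positive constants $C$ and $c$ depend only on $\Omega,\omega,M$, and may change from line to line.

\subsection{Function spaces and boundary terms}\label{sec:spaces}

The spaces $\Hc$ and $\Hd$ consist of the $L^2$ vector fields whose curl, respectively divergence, is in $L^2$. They carry the graph norms. On $\Hc$ consider the antisymmetric form
\[
\beta(u,v)=\int \big((\curl u)\cdot v-u\cdot(\curl v)\big).
\]
The tangential trace $N\times u$ is the functional $v|_{\bd}\mapsto\beta(u,v)$, for $v\in H^1$. These traces form the space $TH(\bd)$, normed by
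\[
\|T\|_{TH(\bd)}=\inf\{\|u\|_{\Hc}:N\times u=T\}.
\]

\begin{lemma}
For $u,v\in\Hc$, $w\in C^{0,1}(\overline\Omega)$, $\phi\in H^1$ and $F\in\Hd$,
\begin{align}
|\beta(u,v)|&\le C\|N\times u\|_{TH(\bd)}\|v\|_{\Hc},\label{eq:curl}\\
\Big|\int\dv(w\phi F)\Big|&\le C\|w\|_{C^{0,1}(\bd)}\|\phi\|_{H^1}\|F\|_{\Hd}.\label{eq:div}
\end{align}
\end{lemma}

\begin{proof}
If $N\times u=0$, then $\beta(u,\cdot)$ vanishes on $H^1$, and by density on $\Hc$. So we may replace $u$ by any field with the same trace before applying the Cauchy--Schwarz inequality. This gives \eqref{eq:curl}.

Let $w_0$ be an extension of $w|_{\bd}$ with $\|w_0\|_{C^{0,1}(\overline\Omega)}\le C\|w\|_{C^{0,1}(\bd)}$. Since $(w-w_0)\phi\in H^1_0$, the integral in \eqref{eq:div} does not change when $w$ is replaced by $w_0$. The product rule now gives the bound.
\end{proof}

\subsection{Hertz vectors and a Schr\"odinger system}

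From now on we write $H,\gamma,\mu$ for $iH,\omega\gamma,\omega\mu$. This leaves $\delta_C$ unchanged and turns \eqref{eq:ME} into
\begin{equation}\label{eq:M}
\curl H=\gamma E,\qquad \curl E=\mu H.
\end{equation}
Solutions satisfy $\dv(\gamma E)=\dv(\mu H)=0$. Let $a=\gamma^{1/2}$ and $b=\mu^{1/2}$ be the principal square roots. By \eqref{eq:apriori}, their real parts are at least $c$, and $a^{\pm1},b^{\pm1}$ are bounded by $C$ in $W^{2,\infty}$.

Given $Z=(X,Y)$ with $X,Y\in H^2(\Omega;\C^3)$, the \emph{Hertz vectors}, define
\begin{equation}\label{eq:hertz}
\begin{aligned}
E&=\nabla\phi+A, &\quad \phi&=\gamma^{-1}\dv(aX), &\quad A&=\mu\big(\curl(Y/b)+aX\big),\\
H&=\nabla\psi+K, & \psi&=\mu^{-1}\dv(bY), & K&=\gamma\big(\curl(X/a)+bY\big).
\end{aligned}
\end{equation}
The potentials $\phi,\psi,A,K$ are bounded in $H^1$ by $C\|Z\|_{H^2}$, and so are $E,H$ in $\Hc$. The definitions give the gauge conditions
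\begin{equation}\label{eq:gauge}
\dv(A/\mu)=\gamma\phi,\qquad \dv(K/\gamma)=\mu\psi.
\end{equation}
All these formulas are invariant under the exchange
\[
(\gamma,a,E,X,\phi,A)\longleftrightarrow(\mu,b,H,Y,\psi,K),
\]
which we call \emph{the symmetry}.

\begin{lemma}\label{le:hertz}
There is a $6\times6$ matrix function $V$, with $\|V\|_{L^\infty}\le C$, such that the fields \eqref{eq:hertz} solve \eqref{eq:M} whenever $(-\Delta+V)Z=0$ in $\Omega$.
\end{lemma}

\begin{proof}
In $\curl H-\gamma E$ the derivatives of $Y$ cancel, and we are left with
\[
\curl H-\gamma E=\big[\curl\big(\gamma\curl(X/a)\big)-\gamma\nabla\phi\big]-\gamma\mu aX+\nabla(\gamma\mu)\times Y/b.
\]
Put $m=\nabla a/a$. Then $\gamma\curl(X/a)=a(\curl X-m\times X)$ and $a\phi=\dv X+m\cdot X$. Hence the square bracket, divided by $a$, equals
\[
-\Delta X+(m\cdot m)X+m\times(\curl X)+m\,\dv X-\curl(m\times X)-\nabla(m\cdot X).
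\]
Since $\curl m=0$, the product rules for the curl and the gradient give
\[
\curl(m\times X)+\nabla(m\cdot X)=m\times(\curl X)+m\,\dv X+2(X\cdot\nabla)m-(\dv m)X.
\]
The first derivatives of $X$ therefore cancel as well. As $\dv m+m\cdot m=\Delta a/a$,
\[
\frac{\curl H-\gamma E}{a}=-\Delta X+\Big(\frac{\Delta a}{a}-\gamma\mu\Big)X-2(X\cdot\nabla)m+\frac{\nabla(\gamma\mu)}{ab}\times Y.
\]
The symmetry gives the corresponding formula for $(\curl E-\mu H)/b$. The two right-hand sides together define $(-\Delta+V)Z$.
\end{proof}

The entries of $V$ will not be needed again.

\section{A logarithmic estimate}\label{sec:log}

Assume the hypotheses of Theorem \ref{th:main}. An index $j\in\{1,2\}$ refers to the medium $\mu_j,\gamma_j$. Put
\[
w=a_1-a_2=\frac{\gamma_1-\gamma_2}{a_1+a_2},\qquad \tilde w=b_1-b_2=\frac{\mu_1-\mu_2}{b_1+b_2},\qquad W=(w,\tilde w).
\]
Since $\delta_\partial\le\epsilon$, we have
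\begin{equation}\label{eq:bdry}
\|W\|_{C^{0,1}(\bd)}+\|\nabla W\|_{L^\infty(\bd)}\le C\epsilon.
\end{equation}
We begin with the usual consequence of reciprocity.

\begin{lemma}\label{le:cauchy}
If $E_j,H_j\in\Hc$ solve \eqref{eq:M} in medium $j$, then
\[
I:=\int\big((\gamma_1-\gamma_2)E_1\cdot E_2+(\mu_1-\mu_2)H_1\cdot H_2\big)
\]
satisfies $|I|\le C\epsilon\|(E_1,H_1)\|_{\Hc}\|(E_2,H_2)\|_{\Hc}$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $I=\beta(E_1,H_2)+\beta(H_1,E_2)$. If $N\times E_1=N\times E_2=0$, then $I=0$ by \eqref{eq:curl} and the antisymmetry of $\beta$. Otherwise we may assume $N\times E_1\ne0$, since exchanging the indices only changes the sign of $I$.

For any solution $E',H'$ in medium $2$, the same computation shows that $\beta(E',H_2)+\beta(H',E_2)=0$. Therefore
\[
I=\beta(E_1-E',H_2)+\beta(H_1-H',E_2).
\]
Apply \eqref{eq:curl} and take the infimum over $E',H'$. By Definition \ref{def:dist} and homogeneity, $|I|\le C\delta_C\|N\times E_1\|_{TH(\bd)}\|(E_2,H_2)\|_{\Hc}$.
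\end{proof}

The next step expresses $I$ through the potentials, with no derivatives falling on them. It is modelled on the reduction of the conductivity equation to a Schr\"odinger equation. Define the bounded function
\[
\rho=a_2\Delta a_1-a_1\Delta a_2-wa_1a_2(a_1\mu_1+a_2\mu_2).
\]

\begin{proposition}\label{pr:parts}
Let $E_j,H_j$ be solutions in medium $j$ of the form \eqref{eq:hertz}. Then
\begin{multline*}
\Big|\int(\gamma_1-\gamma_2)(E_1\cdot E_2-A_1\cdot A_2)-\int\rho\,\phi_1\phi_2\Big|\\
\le C\epsilon\|Z_1\|_{H^2}\|Z_2\|_{H^2}+C\int\big(|\phi_1||A_2|+|\phi_2||A_1|\big).
\end{multline*}
By the symmetry, the corresponding estimate holds for $H_j,\psi_j,K_j$.
\end{proposition}

\begin{proof}
Write $\simeq$ for equality up to a function bounded pointwise by $C(|\phi_1||A_2|+|\phi_2||A_1|)$. Set $v=a_2\nabla a_1-a_1\nabla a_2$, and note that $v=\gamma_j\nabla(w/a_j)$ for both values of $j$. For $\{j,k\}=\{1,2\}$, the equation $\dv(\gamma_jE_j)=0$ and the gauge condition \eqref{eq:gauge} give, respectively,
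\begin{align*}
\dv(wa_j\phi_kE_j)&\simeq wa_j\,E_j\cdot\nabla\phi_k+\phi_k\,v\cdot\nabla\phi_j,\\
\dv(wa_j\phi_jA_k)&\simeq wa_j\,\nabla\phi_j\cdot A_k+wa_j\gamma_k\mu_k\,\phi_1\phi_2.
\end{align*}
We have $E_j\cdot\nabla\phi_k+\nabla\phi_j\cdot A_k=E_1\cdot E_2-A_1\cdot A_2$ and $w(a_1+a_2)=\gamma_1-\gamma_2$. Add the four relations and subtract $\dv(\phi_1\phi_2v)$. Since $\dv v=a_2\Delta a_1-a_1\Delta a_2$, the result is
\begin{multline*}
\sum_{j\ne k}\dv\big(wa_j\phi_kE_j+wa_j\phi_jA_k\big)-\dv(\phi_1\phi_2v)\\
\simeq(\gamma_1-\gamma_2)(E_1\cdot E_2-A_1\cdot A_2)-\rho\,\phi_1\phi_2.
\end{multline*}

It remains to bound the integral of each divergence by $C\epsilon\|Z_1\|_{H^2}\|Z_2\|_{H^2}$. For those in the sum, use \eqref{eq:div} and \eqref{eq:bdry} with $F=a_jE_j$ or $F=a_jA_k$. Here $\|a_jE_j\|_{\Hd}\le C\|E_j\|_{L^2}$ because $\dv(\gamma_jE_j)=0$. The last divergence integrates to $\int_{\bd}\phi_1\phi_2\,N\cdot v$. On $\bd$ we have $|v|\le C\epsilon$ by \eqref{eq:bdry}, so the trace theorem finishes the proof.
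\end{proof}

\subsection{Exponentially growing solutions}

For $\tau\ge1$ and a unit vector $\theta\in\R^3$, let $\|u\|_{\tau\theta}=\|e^{-\tau\theta\cdot x}u\|_{L^2(\Omega)}$. We include the proof of H\"ahner's lemma \cite{H1} in the form that we need.

\begin{lemma}\label{le:solve}
Let $V$ be a square matrix function with $\|V\|_{L^\infty}\le C$. There is $\tau_0=\tau_0(\Omega,\omega,M)\ge1$ such that, for all $\tau\ge\tau_0$, all $\theta$ and all $F\in L^2$, the equation $(-\Delta+V)u=F$ in $\Omega$ has a solution $u\in H^2$ with
\begin{equation}\label{eq:solve}
\tau\|u\|_{\tau\theta}+\|\nabla u\|_{\tau\theta}+\tau^{-1}\|\nabla^2u\|_{\tau\theta}\le C\|F\|_{\tau\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $R$ with $\Omega\subset\{|x|<R\}$, and rotate so that $\theta=e_1$. The functions
\[
e^{p\cdot x},\qquad p=\tau e_1+i\ell,\qquad \ell\in\tfrac{\pi}{R}\big(\mathbb Z^3+\tfrac12e_1\big),
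\]
are an orthogonal basis of $L^2((-R,R)^3;e^{-2\tau x_1}dx)$. We have $p\cdot p=\tau^2-|\ell|^2+2i\tau\ell_1$ and $|\ell_1|\ge\pi/(2R)$, so $\tau\le C|p\cdot p|$. It follows that $|p|^2=2\tau^2-\re(p\cdot p)\le C\tau|p\cdot p|$, and hence
\[
\tau+|p|+\tau^{-1}|p|^2\le C|p\cdot p|.
\]
Define $GF$ by extending $F$ by zero to the cube, dividing its coefficients in this basis by $-p\cdot p$, and restricting to $\Omega$. Then $-\Delta GF=F$, and $GF$ satisfies \eqref{eq:solve} by Parseval's identity. For large $\tau$, the operator $VG$ has norm at most $1/2$ with respect to $\|\cdot\|_{\tau\theta}$, and we take $u=G(\mathrm{Id}+VG)^{-1}F$.
\end{proof}

In the next statement and its proof, $O(t)$ denotes a function with $\|\cdot\|_{\tau\theta}\le Ct$.

\begin{proposition}\label{pr:cgo}
Let $\zeta\in\C^3$ satisfy $\zeta\cdot\zeta=0$ and $\re\zeta=\tau\theta$, with $\tau\ge\tau_0$. Then \eqref{eq:M} has a solution of the form \eqref{eq:hertz} with $\|Z\|_{H^2}\le Ce^{c\tau}$ and
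\begin{align*}
\phi&=a^{-1}e^{\zeta\cdot x}+O(\tau^{-1}), & A&=O(\tau^{-1}),\\
\psi&=O(\tau^{-1}), & K&=a\,e^{\zeta\cdot x}\,\tau^{-1}\zeta\times\theta+O(\tau^{-1}).
\end{align*}
\end{proposition}

\begin{proof}
Note that $\zeta\cdot\theta=\tau$ and $|\zeta|=\sqrt2\,\tau$. The field $Z_0=(\tau^{-1}e^{\zeta\cdot x}\theta,0)$ is harmonic and is $O(\tau^{-1})$. With $V$ as in Lemma \ref{le:hertz}, use Lemma \ref{le:solve} to solve $(-\Delta+V)u=-VZ_0$, and set $Z=Z_0+u$. Then $(-\Delta+V)Z=0$, while $u=O(\tau^{-2})$, $\nabla u=O(\tau^{-1})$ and $\nabla^2u=O(1)$. This gives the $H^2$ bound. It also shows that $X$, $Y$ and $\nabla Y$ are $O(\tau^{-1})$, and that
\[
\dv X=e^{\zeta\cdot x}+O(\tau^{-1}),\qquad \curl X=e^{\zeta\cdot x}\tau^{-1}\zeta\times\theta+O(\tau^{-1}).
\]
Substituting in \eqref{eq:hertz} gives the four expansions.
\end{proof}

\subsection{Proof of the logarithmic estimate}

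Consider the functions
\[
f=\frac{\Delta a_1}{a_1}-\frac{\Delta a_2}{a_2}-(\gamma_1\mu_1-\gamma_2\mu_2),\qquad
g=\frac{\Delta b_1}{b_1}-\frac{\Delta b_2}{b_2}-(\gamma_1\mu_1-\gamma_2\mu_2),
\]
extended by zero outside $\Omega$. We first show that they are small in $H^{-2}(\R^3)$.

Let $\tau\ge\tau_0$ and let $\xi\in\R^3$ satisfy $|\xi|^2\le\tau$. Choose orthonormal vectors $\theta,\eta$ orthogonal to $\xi$, and set
\[
\zeta_1=-\tfrac i2\xi+\tau\theta+i\big(\tau^2-\tfrac14|\xi|^2\big)^{1/2}\eta,\qquad \zeta_2=-i\xi-\zeta_1.
\]
Then $\zeta_j\cdot\zeta_j=0$ and $\re\zeta_1=-\re\zeta_2=\tau\theta$. Moreover $\zeta_1\cdot\zeta_2=-|\xi|^2/2$, so
\[
(\tau^{-1}\zeta_1\times\theta)\cdot\big(\tau^{-1}\zeta_2\times(-\theta)\big)=-1+\frac{|\xi|^2}{2\tau^2},
\]
which differs from $-1$ by less than $\tau^{-1}$.

Insert in Proposition \ref{pr:parts} the solutions of Proposition \ref{pr:cgo} for medium $j$ and the vector $\zeta_j$. The weights cancel in products, since $\int|u_1||u_2|\le\|u_1\|_{\tau\theta}\|u_2\|_{-\tau\theta}$. Thus every product containing a factor $A_j$, a factor $\psi_j$ or a remainder contributes at most $C\tau^{-1}$. Only the leading parts of $\phi_1\phi_2$ and $K_1\cdot K_2$ remain. Writing $\approx$ for equality up to $C(\epsilon e^{c\tau}+\tau^{-1})$, we get
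\begin{align*}
\int(\gamma_1-\gamma_2)E_1\cdot E_2&\approx\int\frac{\rho}{a_1a_2}\,e^{-i\xi\cdot x},\\
\int(\mu_1-\mu_2)H_1\cdot H_2&\approx-\int a_1a_2(\mu_1-\mu_2)\,e^{-i\xi\cdot x}.
\end{align*}
The sum of the right-hand sides is $\widehat f(\xi)=\int fe^{-i\xi\cdot x}$, because
\[
w(a_1\mu_1+a_2\mu_2)+a_1a_2(\mu_1-\mu_2)=\gamma_1\mu_1-\gamma_2\mu_2.
\]
The sum of the left-hand sides is $I$, and $I\approx0$ by Lemma \ref{le:cauchy}. The symmetry preserves $I$ and exchanges $f$ with $g$, so
\[
|\widehat f(\xi)|+|\widehat g(\xi)|\le C(\epsilon e^{c\tau}+\tau^{-1})\qquad\text{for }|\xi|^2\le\tau.
\]
The weight $(1+|\xi|^2)^{-2}$ is integrable on $\R^3$, and it is at most $\tau^{-2}$ when $|\xi|^2>\tau$. Since $\|f\|_{L^2}+\|g\|_{L^2}\le C$, it follows that
\begin{equation}\label{eq:fg}
\|f\|_{H^{-2}(\R^3)}+\|g\|_{H^{-2}(\R^3)}\le C(\epsilon e^{c\tau}+\tau^{-1}).
\end{equation}

We now pass from $f,g$ to $W$ by duality. In $\Omega$,
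\[
a_1f=\Delta w-\frac{\Delta a_2}{a_2}\,w-a_1(a_1+a_2)\mu_1\,w-a_1\gamma_2(b_1+b_2)\,\tilde w,
\]
and the symmetry gives a similar formula for $b_1g$. Hence
\[
(-\Delta+U)W=-(a_1f,\,b_1g)
\]
for a $2\times2$ matrix function $U$ with $\|U\|_{L^\infty}\le C$. Apply Lemma \ref{le:solve} to the transpose $U^t$, with the parameter fixed at its threshold $\tau_0$. We obtain $z=(z_1,z_2)$ with
\[
(-\Delta+U^t)z=\overline W,\qquad \|z\|_{H^2}\le C\|W\|_{L^2}.
\]
By Green's formula,
\[
\|W\|_{L^2}^2=-\int(f\,a_1z_1+g\,b_1z_2)+\int_{\bd}\big(z\cdot\partial_NW-W\cdot\partial_Nz\big).
\]
The functions $a_1z_1$ and $b_1z_2$ have extensions to $H^2(\R^3)$ of norm at most $C\|z\|_{H^2}$, so the first integral is controlled by \eqref{eq:fg}. The second is at most $C\epsilon\|z\|_{H^2}$, by \eqref{eq:bdry} and the trace theorem. Therefore
\[
\|W\|_{L^2}\le C(\epsilon e^{c\tau}+\tau^{-1}).
\]
One more integration by parts, together with \eqref{eq:bdry} and $|\Delta W|\le C$, gives
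\[
\|\nabla W\|_{L^2}^2=\int_{\bd}\overline W\cdot\partial_NW-\int\overline W\cdot\Delta W\le C\big(\epsilon+\|W\|_{L^2}\big).
\]
Since $\gamma_1-\gamma_2=(a_1+a_2)w$, $\mu_1-\mu_2=(b_1+b_2)\tilde w$ and $\|W\|_{L^2}\le C$, we conclude that
\[
\|\gamma_1-\gamma_2\|_{H^1}^2+\|\mu_1-\mu_2\|_{H^1}^2\le C(\epsilon e^{c\tau}+\tau^{-1})\qquad\text{for all }\tau\ge\tau_0.
\]

If $|\log\epsilon|\ge2c\tau_0$, take $\tau=|\log\epsilon|/(2c)$. The right-hand side is then at most $C(\epsilon^{1/2}+|\log\epsilon|^{-1})\le C|\log\epsilon|^{-1}$. If $|\log\epsilon|<2c\tau_0$, the same bound follows from \eqref{eq:apriori}. This proves Theorem \ref{th:main}. \qed

\appendix
\section{Appendix}

We have used the following standard properties of a bounded Lipschitz domain $\Omega$.

\begin{enumerate}
\item[(i)] The functions that are smooth up to the boundary are dense in $H^1(\Omega)$, and such vector fields are dense in $\Hc$. The trace $H^1(\Omega)\to L^2(\bd)$ is bounded, and its kernel is $H^1_0(\Omega)$, the closure of $C_0^\infty(\Omega)$. The divergence theorem holds for products of two $H^1$ factors \cite[Chapter I]{GR}.
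\item[(ii)] There is a bounded extension operator $W^{k,p}(\Omega)\to W^{k,p}(\R^3)$ for all integers $k\ge0$ and all $1\le p\le\infty$. In particular $W^{1,\infty}(\Omega)=C^{0,1}(\overline\Omega)$, with equivalent norms \cite[Chapter VI, \S3]{St}.
\item[(iii)] There is a bounded extension operator $C^{0,1}(\bd)\to C^{0,1}(\R^3)$ \cite[Chapter VI, \S2]{St}.
\end{enumerate}

\end{document}
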